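\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\HH{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rationality of spectral infinite convolutions and of their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu=\nu_1*\nu_2*\cdots$ be a compactly supported infinite convolution of finitely supported probability measures on $\R$. We assume nothing about the number, the positions or the weights of the atoms. We prove that if $\mu$ is spectral, then each $\nu_k$ has equal weights and, after one rescaling, all atoms are rational and every spectrum containing $0$ is rational. The conclusions on weights and atoms hold even if $\mu$ is only a convolution factor or a Cartesian factor of a spectral measure. For random Cantor--Moran measures we also prove that the expansion must be an integer on average, at every prime. The necessary conditions predicted by {\L}aba and Wang on weights, ratio and rationality therefore do not depend on self-similarity. Two examples show that the results are sharp.
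\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if, for some countable $\Lambda\subset\R^d$, the functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$. Such a set $\Lambda$ is a \emph{spectrum}. The first singular continuous example, the one-fourth Cantor measure of Jorgensen and Pedersen \cite{JP}, has the form
\begin{equation}\label{conv}
\mu=\nu_1*\nu_2*\nu_3*\cdots
\end{equation}
with finitely supported probability measures $\nu_k$. So do the self-similar measures with one contraction ratio, the Cantor--Moran measures, and normalized Lebesgue measure on a disjoint union of intervals of equal length.

Throughout, an \emph{infinite convolution} is a measure \eqref{conv} on $\R$ in which the support $A_k$ of $\nu_k$ satisfies
\[
2\le\#A_k<\infty,\qquad \min A_k=0,\qquad \sum_k\ell_k<\infty,\quad\text{where }\ell_k=\max A_k .
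\]
Up to translation, this covers every compactly supported measure \eqref{conv} with infinite support.

Since Strichartz \cite{S}, spectral infinite convolutions have been constructed in great variety; see for instance \cite{AFL,LMW,CDL}. These constructions start from equal weights and rational atoms, and they produce rational spectra. This raises the following question.

\medskip
\noindent{\bf Question.} Must a spectral infinite convolution, and each of its spectra, be arithmetic in this way?
\medskip

We show that the answer is yes.

\subsection{A review of the self-similar case}
Take $A_k=\rho^kD$, where $0<\rho<1$ and $D\subset\R$ is finite, with the same weights at each level. {\L}aba and Wang \cite{LW} conjectured that spectrality forces the weights to be equal, $1/\rho$ to be an integer, and $D$ to be a multiple of a set of integers. They also predicted a tiling property of $D$ modulo $1/\rho$, which is false; see \cite{AHL}.

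Dai \cite{Dai} settled the case of two digits. Deng and Chen \cite{DC} proved that the weights are equal, and An and Wang \cite{AW} proved that $1/\rho$ is an integer when the zeros of the mask of $D$ lie in a lattice. An, He and Lai \cite{AHL} classified the spectral measures with four real digits. Their starting point is the explicit description of vanishing sums of four unit complex numbers, which has no analogue for five. Recently Lu \cite{Lu} proved that $1/\rho$ is an integer for all integer digit sets, and Jinjun Li \cite{Li} proved the rationality of the digits and the integrality of $1/\rho$ for all real digit sets.

As for the frequencies, Fu and Song \cite{FS} proved that spectra of finite sets of integers, and of bounded sets of measure one in $\R$, are rational up to translation. Jialun Li and Shi \cite{LS} recovered the finite case from a periodicity theorem for weak tilings of $\Z$.

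\subsection{Main results}
Most of our conclusions need less than the spectrality of $\mu$. Identify $\R$ with the first coordinate axis of $\R^d$.

\begin{Def}
An infinite convolution $\mu$ is a \emph{spectral factor} if $\sigma*\mu$ is spectral for some $d\ge1$ and some compactly supported probability measure $\sigma$ on $\R^d$.
\end{Def}

This includes the cases where $\mu$ is spectral and where a product $\mu\times\sigma'$ with compactly supported $\sigma'$ is spectral. Factors of spectral products need not be spectral in general; see \cite{KLLL}.

\begin{theorem}\label{main}
Let the infinite convolution $\mu$ be a spectral factor.
\begin{enumerate}
\item[(i)] Every $\nu_k$ is the uniform measure on $A_k$.
\item[(ii)] There is $c>0$ such that $A_k\subset c\,\Q$ for all $k$. More precisely, for each $n$ and all sufficiently large $k$, the function $\widehat{\nu_k}$ has a zero $\xi$ with $\xi A_1,\dots,\xi A_n\subset\Z$.
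\item[(iii)] If $\mu$ itself is spectral, then every spectrum of $\mu$ containing $0$ lies in $c^{-1}\Q$.
\end{enumerate}
\end{theorem}

For example, a random series $\sum\pm a_k$ with independent signs, $a_k\ne0$ and $\sum|a_k|<\infty$ has a non-spectral law as soon as one ratio $a_j/a_k$ is irrational. By (iii), if $\Lambda$ and $t\Lambda$ are spectra of the same infinite convolution, then $t\in\Q$. In (iii) one cannot replace $\Q$ by a lattice (Example \ref{ex-den}).

We turn to contraction ratios. Without self-similarity their reciprocals need not be integers, and the correct statement is an averaged one. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{ratio}
Let $A_k=\rho_1\cdots\rho_kD_k$, where $0\in D_k\subset\{0,1,\dots,K\}$. Suppose that $\rho_k$ takes finitely many real values $\varrho_1,\dots,\varrho_s\in(0,1)$, and that
\[
\#\{j\le k:\rho_j=\varrho_i\}=f_ik+O(k^\theta)
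\]
for some $f_i>0$ and $0<\theta<1$. If $\mu$ is a spectral factor, then all $\varrho_i$ are rational and
\begin{equation}\label{mean}
\sum_{i=1}^sf_i\,v_p(\varrho_i)\le0\qquad\text{for every prime }p.
\end{equation}
If $\mu$ is spectral, then each spectrum containing $0$ lies in a lattice.
\end{theorem}

\begin{Cor}\label{random}
For $1\le i\le s$, let $0<\varrho_i<1$ and let $E_i\subset\R$ be finite, with $\min E_i=0$ and $\#E_i\ge2$. Choose $(\rho_k,D_k)=(\varrho_i,E_i)$ with probability $f_i>0$, independently for each $k$, and put $A_k=\rho_1\cdots\rho_kD_k$. If $\mu$ is a spectral factor with positive probability, then the $E_i$ lie in a common lattice, the $\varrho_i$ are rational, and \eqref{mean} holds.
\end{Cor}

When $s=1$, condition \eqref{mean} says that $1/\varrho_1$ is an integer. We thus recover the self-similar theorem of \cite{DC,Lu,Li} and extend it to self-similar factors of arbitrary compactly supported spectral measures. When $s\ge2$, the condition can be an exact threshold. With digits $\{0,1\}$ and ratios $3/8$ and $1/6$ chosen with probabilities $f$ and $1-f$, the measure is almost surely spectral for $f<1/2$ and almost surely non-spectral for $f>1/2$ (Example \ref{ex-phase}).

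\medskip
\noindent{\bf Outline of the proofs.}
\begin{enumerate}
\item[(1)] In Section \ref{sec-pre} we show that in any compactly supported spectral convolution on $\R^d$, the sum determines the summands. For self-affine measures this is due to Deng and Chen \cite{DC}. It gives (i), and it turns a spectrum into an orthonormal basis of elementary tensors.
\item[(2)] In Section \ref{sec-atoms} we prove (ii). The idea of expanding a centered digit from a distant level, and thereby finding exact periods of the first levels, is from \cite{Li}. The estimates there depend on the distant digit set. Ours depend only on its diameter, and they allow the extra factor $\sigma$.
\item[(3)] In Section \ref{sec-freq} we prove (iii). As in \cite{FS}, we use Galois conjugation, a hyperbolic positive definite kernel and Kronecker's theorem. The proof in \cite{FS} inverts a square Hadamard matrix, and no such matrix is available here. We work instead with a nonnegative function of weak tiling type, so this step is also close in spirit to \cite{LS}.
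\item[(4)] In Section \ref{sec-ratio} we prove Theorem \ref{ratio} and Corollary \ref{random}. We extend to varying ratios the Fourier decay method of \cite{Dai}, in the form given to it in \cite{Lu,Li}.
\end{enumerate}

\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$. Inner products are linear in the first variable. The uniform probability measure on a finite set $A$ is $\delta_A$. We put $\mu_n=\nu_1*\cdots*\nu_n$ and $\mu_{>n}=\nu_{n+1}*\nu_{n+2}*\cdots$. Since $\sum\ell_k<\infty$, we have $\widehat{\mu_{>n}}(\xi)\to1$ for each $\xi$. In particular, $\widehat{\mu_{>n}}(\xi)=0$ only if $\widehat{\nu_j}(\xi)=0$ for some $j>n$.

\section{Preliminaries}\label{sec-pre}

\subsection{Spectral convolutions do not overlap}

\begin{Prop}\label{overlap}
Let $\alpha,\beta$ be compactly supported probability measures on $\R^d$, and let $\Lambda$ be a spectrum of $\alpha*\beta$. Then the functions $e(\lambda\cdot(x+y))$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\alpha\times\beta)$. Consequently $x$ is almost everywhere a function of $x+y$, and all atoms of $\alpha$ have the same mass.
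\end{Prop}

\begin{proof}
Since $\widehat\beta(-\xi)=\overline{\widehat\beta(\xi)}$, both families $\{e(\lambda\cdot(x+y))\}$ and $\{e(\lambda\cdot(x-y))\}$ are orthonormal in $L^2(\alpha\times\beta)$. Let $Q_+$ and $Q_-$ be the projections onto their respective orthogonal complements. For real $f,f'\in L^2(\alpha)$ and real $g,g'\in L^2(\beta)$ we have
\begin{equation}\label{swap}
\ip{Q_+(f\otimes g)}{f'\otimes g'}=\ip{Q_-(f\otimes g')}{f'\otimes g},
\end{equation}
because both sides equal
\[
\ip f{f'}\ip g{g'}-\sum_{\lambda\in\Lambda}\widehat{f\alpha}(\lambda)\,\overline{\widehat{f'\alpha}(\lambda)}\;\widehat{g\beta}(\lambda)\,\overline{\widehat{g'\beta}(\lambda)} .
\]

Order the multi-indices by degree and then lexicographically. We show by induction on $m$ that $Q_\pm(x^ay^b)=0$ whenever $a+b=m$.

Let $(a,b)\ne(a',b')$ and $a+b=a'+b'=m$. The multi-indices $a+b'$ and $a'+b$ are distinct and have sum $2m$, so one of them precedes $m$. By \eqref{swap} and the induction hypothesis,
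\[
\ip{Q_+(x^ay^b)}{Q_+(x^{a'}y^{b'})}=\ip{Q_-(x^ay^{b'})}{Q_-(x^{a'}y^b)}=0 .
\]
Thus the vectors $Q_+(x^ay^b)$ with $a+b=m$ are mutually orthogonal. As $\Lambda$ is a spectrum of $\alpha*\beta$, we also have
\[
\sum_{a+b=m}\binom ma Q_+(x^ay^b)=Q_+\big((x+y)^m\big)=0 .
\]
Hence all these vectors vanish. Taking $f=f'$ and $g=g'$ in \eqref{swap} gives $Q_-(x^ay^b)=0$ too, which completes the induction.

Polynomials are dense in $L^2(\alpha\times\beta)$, so $Q_+=0$. Finally, if $t$ is an atom of $\alpha$, Parseval's identity for $\mathbf 1_{\{t\}}(x)$ reads $\alpha(\{t\})=\alpha(\{t\})^2\sum_\lambda|\widehat\beta(\lambda)|^2$. So $\alpha(\{t\})$ does not depend on $t$.
\end{proof}

Taking $\alpha=\nu_k$ proves Theorem \ref{main}(i).

\subsection{Basic setup}\label{setup}
Let $\Lambda$ be a spectrum of $\sigma*\mu$. After a translation, $0\in\Lambda$. Let $Y,X_1,X_2,\dots$ be independent random variables with laws $\sigma,\nu_1,\nu_2,\dots$, and let $\HH$ be the $L^2$ space that they generate. Writing $\lambda_1$ for the first coordinate of $\lambda$, put
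\[
e_\lambda=e(\lambda\cdot Y)\prod_{k\ge1}e(\lambda_1X_k).
\]
By Proposition \ref{overlap}, each $X_k$ is a function of $Y+\sum_jX_j$, and hence so is $Y$. Therefore \emph{$\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $\HH$}.

Following \cite{Li}, define a unit vector $h_k$ and a probability measure $\PP_k$ on $\Lambda$ by
\[
h_k=\frac{X_k-\mathbb EX_k}{\|X_k-\mathbb EX_k\|},\qquad \PP_k(\{\omega\})=|\ip{h_k}{e_\omega}|^2 .
\]
Let $S_k$ be the set of $\omega$ with $\PP_k(\{\omega\})>0$. If $\omega\in S_k$, then $\omega\ne0$, and by independence $\widehat\sigma(\omega)\prod_{j\ne k}\widehat{\nu_j}(\omega_1)\ne0$. Since $e_\omega\perp1$, it follows that
\begin{equation}\label{Sk}
\widehat{\nu_k}(\omega_1)=0\quad\text{and}\quad\widehat{\nu_j}(\omega_1)\ne0\ \ (j\ne k)\qquad\text{for }\omega\in S_k .
\end{equation}

\section{Irrational atoms}\label{sec-atoms}

Incommensurable atoms are ruled out by the following proposition.

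\begin{Prop}\label{period}
For every $n$,
\[
\lim_{k\to\infty}\PP_k\{\omega\in\Lambda:\ \omega_1A_j\subset\Z\text{ for }1\le j\le n\}=1 .
\]
\end{Prop}

The only property of the distant factor that we need is the next estimate.

\begin{Lem}\label{taylor}
For real $t\ne0$, the distance from $h_k$ to the span of $1$ and $e(tX_k)$ is at most $\pi|t|\ell_k$.
\end{Lem}

\begin{proof}
Put $x=X_k-\mathbb EX_k$. The function $(e(tx)-1)/(2\pi it)$ lies in this span, and it differs from $x$ pointwise by at most $\pi|t|x^2\le\pi|t|\ell_k|x|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{period}]
Let $\A\subset\HH$ be the finite-dimensional space of functions of $X_1,\dots,X_n$. For $k>n$ write $\HH=\A\otimes L^2(\nu_k)\otimes\mathcal C$, where $\mathcal C$ consists of the functions of all the other variables. Accordingly $e_\lambda=a_\lambda\otimes b_\lambda\otimes c_\lambda$, and $a_\lambda$ does not depend on $k$. Since $0\in A_j$, the event in the proposition is that $a_\omega$ is constant. Let $B_k$ be the set of $\omega\in S_k$ for which $a_\omega$ is not constant. We must show that $\PP_k(B_k)\to0$.

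Let $v_1,\dots,v_m$ be an orthonormal basis of $\{v\in\A:v\perp1\}$. If $\ip{v_i}{e_\gamma}\ne0$, then $\gamma\ne0$ and $b_\gamma\otimes c_\gamma\not\perp1$, so $a_\gamma\perp1$. Given $\delta>0$, we can therefore choose a finite set $F\subset\Lambda$, independent of $k$, such that
\[
a_\gamma\perp1\quad(\gamma\in F),\qquad \|(I-P)v_i\|\le\delta\quad(1\le i\le m),
\]
where $P$ is the projection onto the span of $\{e_\gamma:\gamma\in F\}$. Note that $\gamma_1\ne0$ for $\gamma\in F$.

For a unit vector $v\in\A$, define an operator of norm one on $\HH$ by
\[
T_v(a\otimes b\otimes c)=\ip av\ip b1\;1\otimes h_k\otimes c .
\]
Fix $\omega\in B_k$, and let $v=v(\omega)$ be the normalization of $a_\omega-\ip{a_\omega}11$. Since $T_vv=h_k$,
\begin{equation}\label{split}
\ip{h_k}{e_\omega}=\ip{T_v(I-P)v}{e_\omega}+\ip{T_vPv}{e_\omega}.
\end{equation}
Expanding $v$ in the basis $(v_i)$ and applying the Cauchy--Schwarz inequality, we get
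\begin{equation}\label{first}
|\ip{T_v(I-P)v}{e_\omega}|^2\le\sum_{i,j=1}^m|\ip{T_{v_i}(I-P)v_j}{e_\omega}|^2 .
\end{equation}

For the second term in \eqref{split}, suppose that $\gamma\in F$ and that
\[
\ip{T_ve_\gamma}{e_\omega}=\ip{a_\gamma}v\ip{b_\gamma}1\,\ip{1\otimes h_k\otimes c_\gamma}{e_\omega}\ne0 .
\]
Then $c_\gamma\not\perp c_\omega$. Also $a_\gamma\not\perp a_\omega$, because $a_\gamma\perp1$ and $a_\gamma\not\perp v$. By \eqref{Sk} we have $a_\omega\not\perp1$, so $\gamma\ne\omega$. The orthogonality of $e_\gamma$ and $e_\omega$ now forces $b_\omega\perp b_\gamma$. By \eqref{Sk}, $b_\omega\perp1$ as well. We may therefore replace $h_k$ in the last display by its component $g_\gamma$ orthogonal to $1$ and $b_\gamma$. Since $Pv=\sum_{\gamma\in F}\ip v{e_\gamma}e_\gamma$ has norm at most one, this gives
\begin{equation}\label{second}
|\ip{T_vPv}{e_\omega}|^2\le\sum_{\gamma\in F}|\ip{1\otimes g_\gamma\otimes c_\gamma}{e_\omega}|^2 .
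\end{equation}

The vectors paired with $e_\omega$ on the right of \eqref{first} and \eqref{second} do not depend on $\omega$. Summing over $\omega\in B_k$, Bessel's inequality and Lemma \ref{taylor} yield
\[
\PP_k(B_k)\le2m^2\delta^2+2\pi^2\ell_k^2\sum_{\gamma\in F}\gamma_1^2 .
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For all large $k$, Proposition \ref{period} provides $\omega\in S_k$ with $\omega_1A_j\subset\Z$ for $j\le n$. By \eqref{Sk}, $\xi=\omega_1$ is a zero of $\widehat{\nu_k}$, so $\xi\ne0$. Hence any two nonzero elements of $A_1\cup\dots\cup A_n$ have a rational ratio. As $n$ is arbitrary, we can take $c=\ell_1$.
\end{proof}

\section{Irrational frequencies}\label{sec-freq}

We do not know that the partial convolutions $\mu_n$ are spectral, so we need a rationality theorem for a single factor of a product basis. The case $\mathcal K=\C$ of the next proposition is \cite[Theorem 1.2]{FS}.

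\begin{Prop}\label{roots}
Let $A\subset\Z$ be finite, with $\min A=0$ and $N=\#A\ge2$. For $|z|=1$, let $u(z)\in L^2(\delta_A)$ be the function $a\mapsto z^a$. Let $\mathcal K$ be a Hilbert space, and let $\{e_\gamma=u(z_\gamma)\otimes b_\gamma\}$ be an orthonormal basis of $L^2(\delta_A)\otimes\mathcal K$ with a distinguished index $0$ such that $z_0=1$. If $\ip{b_0}{b_\gamma}\ne0$, then $z_\gamma$ is a root of unity.
\end{Prop}

We shall use the classical Fourier integral
\begin{equation}\label{cosh}
\frac{\cosh c\tau}{\cosh b\tau}=\int_\R e^{-is\tau}\,\frac{\cos(\pi c/2b)\cosh(\pi s/2b)}{b\,\big(\cosh(\pi s/b)+\cos(\pi c/b)\big)}\,ds\qquad(|c|<b,\ \tau\in\R).
\end{equation}
All that matters is that the left side is the characteristic function of a strictly positive probability density.

\begin{proof}
\emph{Step 1: a nonnegative function.}
Let $P(z)=\sum_{a\in A}z^a$, let $Z$ be the set of roots of $P$ on the unit circle, and let $G$ be the multiplicative group generated by $Z$. Let $\Pi$ be multiplication by $\mathbf 1_{\{0\}}$ in the first tensor factor. It is an orthogonal projection, and
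\[
\ip{\Pi e_\gamma}{e_{\gamma'}}=\frac1N\ip{b_\gamma}{b_{\gamma'}} .
\]
For $\gamma\ne\gamma'$ this vanishes unless $z_\gamma/z_{\gamma'}\in Z$, because $e_\gamma\perp e_{\gamma'}$. Hence the unit vector $f=\sqrt N\,\Pi e_0$ is a finite orthogonal sum $f=\sum_{z\in Z\cup\{1\}}f_z$, where $f_z$ lies in the closed span of the $e_\gamma$ with $z_\gamma=z$. Moreover $\ip{\Pi f_z}{f_z}=\|f_z\|^2/N$, and for $z\ne z'$ we have $\ip{\Pi f_z}{f_{z'}}=0$ unless $z/z'\in Z$. So there are constants $c_\zeta$ such that, for every unimodular character $\chi$ of $G$,
\begin{equation}\label{w}
w(\chi):=\Big\|\Pi\sum_z\chi(z)f_z\Big\|^2=\frac1N+\sum_{\zeta\in Z}c_\zeta\chi(\zeta).
\end{equation}
The function $w$ is nonnegative, and it equals $1$ at the trivial character.

\emph{Step 2: conjugation.}
Fix a field embedding $\iota:\Q(Z)\to\C$. On $G$ write $\iota=\psi e^{\tau}$, where $\psi$ is a unimodular character and $\tau:G\to\R$ is a homomorphism. If $\zeta\in Z$, then also $1/\zeta=\bar\zeta\in Z$. Thus $P$ vanishes at $\iota(\zeta)$, at $1/\iota(\zeta)$, and at the complex conjugate of the latter. That is,
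\begin{equation}\label{pm}
\sum_{a\in A}\psi(\zeta)^ae^{\pm a\tau(\zeta)}=0\qquad(\zeta\in Z).
\end{equation}
For $a\in A$ define the entire function
\[
W_a(s)=\frac1N+\sum_{\zeta\in Z}c_\zeta\,\psi(\zeta)^ae^{-is\tau(\zeta)} .
\]
For real $s$ we have $W_a(s)=w(\psi^ae^{-is\tau})\ge0$, and $W_0(0)=1$. By \eqref{pm},
\begin{equation}\label{tile}
\sum_{a\in A}W_a(s+ia)=1\qquad(s\in\C).
\end{equation}

\emph{Step 3: $W_0$ is identically $1$.}
Let $m=\max A$, and let $\kappa_a$ be the probability measure on $\R$ with characteristic function $\cosh((a-\frac m2)\tau)/\cosh(\frac m2\tau)$. Then $\kappa_0$ and $\kappa_m$ are the point mass at $0$. For $0<a<m$, the measure $\kappa_a$ has a strictly positive density by \eqref{cosh}. The two relations \eqref{pm} give $\sum_a\psi(\zeta)^a\cosh((a-\frac m2)\tau(\zeta))=0$, and therefore
\[
\sum_{a\in A}\int W_a\,d\kappa_a=1 .
\]
Every term is nonnegative, and the term $a=0$ already equals $1$. So for $0<a<m$ the function $W_a$ vanishes on $\R$, and hence on $\C$. Now \eqref{tile} becomes
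\[
W_0(s)+W_m(s+im)=1 .
\]
Write $W_m(s)=\sum_tg_te^{-ist}$, a finite sum over distinct real $t$. Both $W_m(s)$ and $W_m(s+im)$ are real for real $s$. This gives $g_{-t}=\overline{g_t}$ and $g_{-t}e^{-mt}=\overline{g_t}e^{mt}$, so $g_t=0$ for $t\ne0$. Thus $W_m$ is constant, and $W_0\equiv W_0(0)=1$.

\emph{Step 4: conclusion.}
Put $f^{(t)}=\sum_{\tau(z)=t}f_z$. By Step 3 and \eqref{w}, the unit vector $\sum_te^{-ist}f^{(t)}$ lies in the range of $\Pi$ for every real $s$. So does each $f^{(t)}$, by the linear independence of exponentials. For $t\ne0$ we obtain
\[
\|f^{(t)}\|^2=\ip{f^{(t)}}f=\sqrt N\ip{f^{(t)}}{\Pi e_0}=\sqrt N\ip{f^{(t)}}{e_0}=0,
\]
since $\tau(z_0)=0$.

If $\ip{b_0}{b_\gamma}\ne0$, then $f_{z_\gamma}\ne0$, and we have shown that $|\iota(z_\gamma)|=1$ for every embedding $\iota$. As $P$ is monic, $z_\gamma$ is an algebraic integer. By Kronecker's theorem it is a root of unity.
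\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Rescale so that $c=1$, and let $\Lambda\ni0$ be a spectrum of $\mu$. Given $\lambda\in\Lambda$, choose $n\ge1$ with $\widehat{\mu_{>n}}(\lambda)\ne0$. By (ii) and Proposition \ref{overlap}, $\mu_n=\delta_{tA}$ for some positive rational $t$ and some finite $A\subset\Z$ with $\min A=0$. By the same proposition, the vectors $u(e(t\gamma))\otimes b_\gamma$, where $b_\gamma(y)=e(\gamma y)$ and $\gamma\in\Lambda$, form an orthonormal basis of $L^2(\delta_A)\otimes L^2(\mu_{>n})$. Since $\ip{b_0}{b_\lambda}=\widehat{\mu_{>n}}(\lambda)\ne0$, Proposition \ref{roots} shows that $e(t\lambda)$ is a root of unity. Hence $\lambda\in\Q$.
\end{proof}

\section{Contraction ratios}\label{sec-ratio}

Assume the hypotheses of Theorem \ref{ratio}, with $\mu$ a spectral factor, and put $r_k=\rho_1\cdots\rho_k$. Every $\varrho_i$ equals $r_k/r_{k-1}$ for some $k\ge2$, so it is rational by Theorem \ref{main}(ii). By Theorem \ref{main}(i), $\nu_k=\delta_{r_kD_k}$. Put
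\[
\beta_p=\sum_if_iv_p(\varrho_i),\qquad \chi=-\sum_p\beta_p\log p>0,\qquad \eta=\sum_{\beta_p>0}\beta_p\log p .
\]
We have to prove that $\eta=0$. If $Q_k$ is the denominator of $r_k$ in lowest terms, then
\begin{equation}\label{growth}
\begin{gathered}
v_p(r_k)=\beta_pk+O(k^\theta),\qquad \log r_k=-\chi k+O(k^\theta),\\
\log Q_k=(\chi+\eta)k+O(k^\theta).
\end{gathered}
\end{equation}
There are finitely many sets $D_j$, and each $\widehat{\delta_{D_j}}$ has finitely many zeros modulo $1$. Hence there is a positive integer $C_0$ such that
\begin{equation}\label{zero}
\zeta\in\Q,\quad\widehat{\nu_j}(\zeta)=0\quad\Longrightarrow\quad C_0r_j\zeta\in\Z\setminus\{0\}.
\end{equation}

\begin{Lem}\label{decay}
Suppose that $\eta>0$, and let
\[
I_n=\{\xi\in\R:\ e^{(\chi+\eta/4)n}\le|\xi|<e^{(\chi+\eta/2)n}\}.
\]
There is $\epsilon>0$ such that $|\widehat{\mu_{>n}}|^2\le n^{-\epsilon}$ on $I_n$ for all large $n$.
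\end{Lem}

\begin{proof}
Write $|\xi|=e^{\chi L}$, so that $(1+\delta)n\le L\le(1+2\delta)n$ with $\delta=\eta/4\chi$. Put $y_j=K!\,r_j|\xi|$, and let $m_j$ be an integer nearest to $y_j$. Let $H$ bound the numerators and denominators of the $\varrho_i$. Call $j$ \emph{good} if $|y_j-m_j|<1/2H$, and \emph{bad} otherwise.

If $j$ is bad and $0\ne a\in D_j$, then $ar_j\xi$ is at distance at least $1/(2HK!)$ from $\Z$. So $|\widehat{\nu_j}(\xi)|\le q$ for some $q<1$ that depends only on $H$ and $K$. It suffices to find at least a constant times $\log n$ bad indices $j>n$.

If $j$ and $j+1$ are good and $\rho_{j+1}=U/V$ in lowest terms, then $|Vm_{j+1}-Um_j|<1$, so $m_{j+1}=\rho_{j+1}m_j$. Fix a prime $p$ with $\beta_p>0$ and a constant $B$ with $(B-2)\beta_p\log p>2\chi$. Let $x$ satisfy $n^{(1+\theta)/2}\le x<\delta n/B$. Suppose that all integers in $[L-Bx,L-x]$ are good, and let $i$ and $j$ be the first and the last of them. Then $m_j=(r_j/r_i)m_i$. For large $n$, \eqref{growth} gives
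\[
1\le m_j\le e^{2\chi x},\qquad v_p(m_j)\ge v_p(r_j/r_i)\ge(B-2)\beta_px ,
\]
which contradicts the choice of $B$. So each such interval contains a bad index.

The choices $x=(2B)^tn^{(1+\theta)/2}$, $t=0,1,\dots$, give at least a constant times $\log n$ disjoint intervals of this kind, all contained in $(n,L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Suppose that $\eta>0$, and use the setup of Subsection \ref{setup}. Choose a positive integer $M$ such that $\xi A_1\subset\Z$ implies $M\xi\in\Z$, and put $\Gamma=\{\gamma\in\Lambda:M\gamma_1\in\Z\}$. By Proposition \ref{period}, $\PP_k(\Gamma)\to1$. By \eqref{zero},
\begin{equation}\label{large}
M\zeta\in\Z,\quad\widehat{\nu_j}(\zeta)=0\quad\Longrightarrow\quad|\zeta|\ge\frac{Q_j}{C_0M}=e^{(\chi+\eta)j+O(j^\theta)} .
\end{equation}

Let $\Gamma_n=\{\gamma\in\Gamma:\gamma_1\in I_n\}$. For large $n$ and $\gamma,\gamma'\in\Gamma_n$, \eqref{large} shows that $\widehat{\mu_{>n}}(\gamma_1-\gamma_1')\ne0$. The truncated functions
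\[
e_\gamma'=e(\gamma\cdot Y)\prod_{j\le n}e(\gamma_1X_j),\qquad\gamma\in\Gamma_n,
\]
are therefore orthonormal. For $k\le n$ we have $\ip{h_k}{e_\gamma}=\ip{h_k}{e'_\gamma}\,\widehat{\mu_{>n}}(\gamma_1)$. Bessel's inequality and Lemma \ref{decay} give $\PP_k(\Gamma_n)\le n^{-\epsilon}$.

Let $k$ be large. By \eqref{Sk} and \eqref{large}, every $\gamma\in S_k\cap\Gamma$ has $|\gamma_1|\ge e^{(\chi+\eta/4)k}$. So $S_k\cap\Gamma$ is covered by the sets $\Gamma_{n_t}$, where
\[
n_0=k,\qquad n_{t+1}=\Big\lfloor\frac{\chi+\eta/2}{\chi+\eta/4}\,n_t\Big\rfloor .
\]
This sequence grows geometrically, so $\PP_k(\Gamma)\le\sum_tn_t^{-\epsilon}=O(k^{-\epsilon})$. This contradicts $\PP_k(\Gamma)\to1$ and proves \eqref{mean}.

Now let $\Lambda\ni0$ be a spectrum of $\mu$ itself. By Theorem \ref{main}(iii), $\Lambda\subset\Q$. Fix $\lambda\in\Lambda\setminus\{0\}$ and a prime $p$ with $\beta_p<0$, which exists because $\chi>0$. By \eqref{growth} and \eqref{zero}, there is $J$ such that for $j>J$ every rational zero $\zeta$ of $\widehat{\nu_j}$ has $v_p(\zeta)>v_p(\lambda)$. For any $\gamma\in\Lambda$, one of $\gamma$ and $\gamma-\lambda$ has valuation at most $v_p(\lambda)$. It is a nonzero difference of elements of $\Lambda$, so it is a zero of some $\widehat{\nu_j}$, necessarily with $j\le J$. By \eqref{zero}, $\Lambda$ lies in the group generated by $\lambda$ and the rationals $1/(C_0r_j)$, $j\le J$. This group is a lattice.
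\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
Almost surely every index $i$ occurs twice in succession, and it occurs $f_ik+O(k^{2/3})$ times among the first $k$ choices. Take one such sequence for which $\mu$ is a spectral factor. Theorem \ref{main}(ii), applied to two successive occurrences of $i$, gives $\varrho_i\in\Q$. It then shows that all the $E_i$ lie in one set $c\,\Q$. Rescale them to sets of integers and apply Theorem \ref{ratio}.
\end{proof}

\section{Concluding remarks}

We end with the two examples announced in the introduction. The first shows that \eqref{mean} can mark the exact transition.

\begin{example}\label{ex-phase}
Let $\nu_k=\delta_{\{0,r_k\}}$ with $r_k=\rho_1\cdots\rho_k$, where the $\rho_k$ are independent and equal $3/8$ with probability $f$ and $1/6$ with probability $1-f$. The mean of $v_3(\rho_k)$ is $2f-1$. If $f>1/2$, then by Corollary \ref{random}, almost surely $\mu$ is not even a spectral factor.

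Let $f<1/2$. Then $v_2(r_k)$ is decreasing, and almost surely $v_3(r_k)\to-\infty$. So there are infinitely many $n$ such that $r_j/r_n\in\Z$ for all $j\le n$. For these $n$, the number $1/r_n$ is a period of $\widehat{\mu_n}$.

The number $\xi_j=3^j/(2r_j)$ satisfies $\xi_jr_j\in\frac12+\Z$ and $\xi_jr_i\in\Z$ for $i<j$. Hence if $\Lambda_n$ is a spectrum of $\mu_n$, then $\Lambda_n+\sum_{n<j\le n'}\{0,\xi_j\}$ is a spectrum of $\mu_{n'}$ that contains $\Lambda_n$. Start from $\Lambda_0=\{0\}$, pass along a sufficiently sparse sequence of the above $n$, and reduce the new frequencies modulo $1/r_n$. This produces increasing spectra $\Lambda_n$ of $\mu_n$ with $|r_n\lambda|\le1/2$ for $\lambda\in\Lambda_n$. On $\Lambda_n$,
\[
|\widehat{\mu_{>n}}|\ge\epsilon:=\prod_{t\ge1}\cos\Big(\frac\pi2\Big(\frac38\Big)^t\Big)>0 .
\]
The exponentials with frequencies in $\Lambda=\bigcup\Lambda_n$ are orthonormal, and they satisfy $\sum_\Lambda|\ip g{e_\lambda}|^2\ge\epsilon^2\|g\|^2$ for every function $g$ of finitely many $X_k$. By density this holds for all $g\in L^2(\mu)$, so $\Lambda$ is a spectrum.
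\end{example}

A spectrum of a bounded spectral set in $\R$ is periodic \cite{IK} and, after normalization, rational \cite{FS}, so it lies in a lattice. For general infinite convolutions only the rationality survives.

\begin{example}\label{ex-den}
\emph{There is an infinite convolution with rational atoms that has a spectrum $\Lambda\subset\Q$ meeting every coset of $\Z$ in $\Q$.}

We first describe one step of the construction. Suppose that $E\subset\Q$ and that $\delta_E$ has a spectrum $\{\xi_1=0,\xi_2,\dots,\xi_n\}\subset\Q$. Let $\eta\in\Q$. Choose a positive integer $M$ that clears the denominators of $E$, of the $\xi_i$ and of $\eta$. Choose distinct primes $p_1,q_1,\dots,p_n,q_n$ not dividing $M$, and put
\[
B_j=\frac M{p_jq_j}\{0,1,\dots,p_j-1\}.
\]
These sets are as small as we wish if the $q_j$ are large.

For $\xi\in M^{-1}\Z$, let $x_j(\xi)$ be the class of $M\xi$ modulo $p_jq_j$. By the Chinese remainder theorem, $\xi\bmod M$ and $x(\xi)=(x_j(\xi))_j$ can be prescribed independently. Say that $x$ and $y$ are \emph{separated} if, for some $j$, we have $x_j\ne y_j$ and $x_j\equiv y_j\pmod{q_j}$. If $x(\xi)$ and $x(\xi')$ are separated, then some $\widehat{\delta_{B_j}}$ vanishes at $\xi-\xi'$.

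Put $v_j=x_j(\xi_j)+q_j$. Let $T_i$ consist of all $x$ such that $x_i\equiv v_i\pmod{q_i}$ and, for $j\ne i$,
\[
x_j\equiv\begin{cases}v_j&\text{if }x_i=v_i,\\ x_j(\xi_i)&\text{if }x_i\ne v_i\end{cases}\pmod{q_j}.
\]
Then $T_i$ has $p_1\cdots p_n$ pairwise separated points, and it contains the distinct points $v$ and $x(\xi_i)$. For each $i$ and each $x\in T_i$, choose a frequency $\xi$ with $x(\xi)=x$ and
\[
\xi\equiv\xi_i\pmod M\ \text{ if }x\ne v,\qquad \xi\equiv\xi_i+\eta\pmod M\ \text{ if }x=v .
\]
When $x=x(\xi_i)$, take $\xi=\xi_i$.

Two of these frequencies are separated if they have the same index $i$, or if exactly one of them has $x=v$. In the remaining cases their difference is congruent modulo $M$ to $\xi_i-\xi_{i'}$ with $i\ne i'$, so it is a zero of $\widehat{\delta_E}$. We thus have $np_1\cdots p_n$ orthogonal exponentials for $\delta_E*\delta_{B_1}*\cdots*\delta_{B_n}$, a measure with at most that many atoms. So this measure is uniform and the chosen frequencies form a spectrum. It contains the old spectrum and an element of $\eta+\Z$.

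Start from $E=\Lambda_0=\{0\}$ and repeat this step while $\eta$ runs through $\Q$. We obtain spectra $\Lambda_0\subset\Lambda_1\subset\cdots$. Put $R_t=1+\max_{\lambda\in\Lambda_t}|\lambda|$, and make the total diameter of the sets added at step $t+1$ smaller than $2^{-t}/R_t$. Let $\mu$ be the resulting infinite convolution, and let $\mu^{(t)}$ be the convolution of the factors added after step $t$. Then $\Lambda=\bigcup\Lambda_t$ is orthogonal for $\mu$, and for every real $\xi$,
\[
\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-\xi)|^2\ge\min_{\lambda\in\Lambda_t}|\widehat{\mu^{(t)}}(\lambda-\xi)|^2\longrightarrow1\qquad(t\to\infty).
\]
So every exponential lies in the closed span of those with frequencies in $\Lambda$, and $\Lambda$ is a spectrum.
\end{example}

Our theorems give necessary conditions only. They reduce the classification of compactly supported spectral infinite convolutions on the line to equal weights, rational atoms and rational frequencies, but they do not decide which such data are spectral.

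The hypothesis $\ell_k\to0$ is essential to the proof of Proposition \ref{period}, which therefore does not cover finite convolutions or convolutions with unbounded support. The proof also needs the small factors to lie on a line. For self-affine measures with real digits, the open set condition has recently been derived from spectrality in the plane \cite{Plane}. We do not settle the corresponding problem in higher dimensions.

\end{document}
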